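\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\Fpbar}{{\overline{\F}_p}}
\newcommand{\Qpbar}{{\overline{\Q}_p}}
\newcommand{\Zpbar}{{\overline{\Z}_p}}
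\newcommand{\wtimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Potentially crystalline points of almost every type]{Potentially crystalline points of almost every type in local Galois deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\ol\rho$ be an $n$-dimensional mod $p$ representation of the absolute Galois group of a $p$-adic field, with $p\nmid 2n$. We show that a Zariski open subset of its deformation space contains potentially crystalline points of every regular Hodge type and inertial type allowed by the determinant, with finitely many exceptions up to twist. In particular, if the determinant is fixed, then the points belonging to a given set of types are Zariski dense if and only if that set is infinite. We prove an analogous statement, for all $p$, for the completed Hecke algebra of any reductive group which is compact at infinity.
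\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F$ be a finite extension of $\Q_p$ and let $\ol\rho:G_F\to\GL_n(\F)$ be a continuous representation, where $n\ge2$ and $\F$ is the residue field of the ring of integers $\CO$ of a finite extension $E\subset\Qpbar$ of $\Q_p$. Let $R$ be the universal lifting $\CO$-algebra of $\ol\rho$. The crystalline points are Zariski dense in $\Spec R[1/p]$. This is a theorem of B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{bip2}, completing work of Colmez \cite{co}, Kisin \cite{ki2}, Chenevier \cite{che} and Nakamura \cite{na}.

In these results all the Hodge--Tate weights vary independently. Hellmann and Schraen \cite{hs} and Emerton and Pa\v{s}k\=unas \cite{ep} found that one can instead fix the weights and let the inertial type run over certain families of principal series or supercuspidal types; for $p\nmid 2n$ the resulting points are dense by \cite[Theorem~1.6]{bip}. This leaves the problem of deciding which collections of weights and inertial types give a dense set. As far as we know it has been open even for the crystalline representations of $G_{\Q_p}$ with Hodge--Tate weights $0,1,k$ and varying $k$. Our aim is to solve it for regular weights when $p\nmid 2n$.

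There are two evident constraints. By a \emph{lift} we mean a continuous lift $G_F\to\GL_n(\Zpbar)$ of $\ol\rho$; it defines a closed point of $\Spec R[1/p]$. By a \emph{type} we mean a pair $\bt=(k,\tau)$, where $k$ assigns a set of $n$ distinct integers to each embedding $F\to\Qpbar$, and $\tau$ is an $n$-dimensional representation of the inertia group $I_F$ with open kernel which extends to the Weil group. A lift has type $\bt$ if it is potentially crystalline with labelled Hodge--Tate weights $k$ and inertial type $\tau$. The first constraint is that $\bt$ prescribes the restriction to $I_F$ of the determinant of such a lift; we denote this character by $\det\bt$. The second is that the lifts of any one type lie in a proper closed subset \cite{ki}. Types can be twisted by potentially crystalline characters, and we call the orbits \emph{twist classes}.

We prove that nothing else restricts the position of the lifts of a given type.

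\begin{theorem}\label{main}
Suppose that $p\nmid 2n$, and let $U$ be an open subset of $\Spec R[1/p]$. Then the following holds for all types $\bt$ outside finitely many twist classes. If $U$ contains a lift $\rho_0$ with $\det\rho_0|_{I_F}=\det\bt$, then $U$ contains a lift $\rho$ such that
\begin{itemize}
\item $\rho$ is potentially crystalline of type $\bt$;
\item $\det\rho=\det\rho_0$.
\end{itemize}
\end{theorem}

If $\psi:G_F\to\CO^\times$ lifts $\det\ol\rho$, we write $R^\psi$ for the quotient of $R$ classifying lifts with determinant $\psi$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$.

\begin{corollary}\label{cor}
Suppose that $p\nmid 2n$.
\begin{enumerate}
\item Let $\Sigma$ be a set of types with determinant $\psi|_{I_F}$. The lifts with determinant $\psi$ and type in $\Sigma$ are Zariski dense in $\Spec R^\psi[1/p]$ if and only if $\Sigma$ is infinite.
\item If $F=\Q_p$, then each non-empty open subset of $\Spec R[1/p]$ contains a crystalline lift with Hodge--Tate weights $0,1,\ldots,n-2,k$ for every sufficiently large $k$ such that $\det\ol\rho=\ol\epsilon^{\,-k-(n-1)(n-2)/2}$ on $I_F$.
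\end{enumerate}
\end{corollary}

It is essential here to use the scheme $\Spec R[1/p]$. In the rigid analytic generic fibre the points in (2) lie in the zero locus of the determinant of the Sen operator.

The proof combines a statement in representation theory with a known global input. The statement is Proposition~\ref{full}: for a compact open subgroup of a $p$-adic reductive group, every mod $p$ function of bounded level with the right central character is a sum of matrix coefficients of a reduction of any sufficiently large irreducible locally algebraic representation. At level one this says in particular that every Serre weight with the right central character occurs in the reduction, as was shown for algebraic representations of $\GL_2$ in \cite{ro} and \cite[Proposition~2.1]{dr}. To detect open subsets of $\Spec R[1/p]$ we need all levels. We reach them by showing that a mod $p$ measure on the group is determined by its images under a $p$-adic analytic family of orbit maps.

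The global input is the patched module of \cite{ceggps}, on which $R$ acts faithfully by \cite{ep} and \cite{bip}. In Section~\ref{sec:zero} we use it as in the method of capture of \cite[\S2.4]{cdp} and \cite{ep}, after proving a version of capture which is uniform in families (Proposition~\ref{uniform}). The closest earlier results on this side concern Iwasawa algebras of uniform subgroups of split groups, with $p$ inverted. Ardakov and Wadsley \cite{aw} proved that Verma modules are faithful, and Mann \cite{ma1} did the same for generalised Verma modules. For split groups of types A and D over $\Q_p$ it is known, under restrictions on $p$, that non-zero ideals have finite codimension (see \cite{ma2} and the references there), which gives a special case of Proposition~\ref{uniform}. We need arbitrary $F$, a maximal compact subgroup and a varying central character, and our argument is independent of these works.

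The hypothesis $p\nmid 2n$ is used only for the patched module and for taking $n$th roots of characters. In Section~\ref{sec:hecke} we prove a variant for the Hecke algebras of groups which are compact at infinity (Theorem~\ref{global}), where no hypothesis on $p$ is needed.

\section{Matrix coefficients in characteristic $p$}\label{sec:modp}

Throughout this section $p$ is any prime, $G$ is a connected reductive group over $\Q_p$ which is not a torus, and $K$ is a compact open subgroup of $G(\Q_p)$. Fix an open normal pro-$p$ subgroup $K_1$ of $K$, and let $\Delta$ be the intersection of $K$ with the centre of $G$. Write the derived Lie algebra of $G$ as a sum $\bigoplus_{i\in\CI}\gs_i$ of simple Lie algebras over $\Q_p$. For $I\subset\CI$ let $\Delta_I$ be the kernel of the adjoint action of $K$ on $\bigoplus_{i\in I}\gs_i$, so that $\Delta_\CI=\Delta$.

Choose $K$-stable lattices $\gL_i\subset\gs_i$, small enough that $[\gL_i,\gL_i]\subset p^2\gL_i$ and that the exponential map identifies $\gL_i$ with a subgroup of $K_1$. The groups $N_{i,m}=\exp(p^m\gL_i)$ are normal in $K$, and those with different $i$ commute. For $m\le d\le 2m$ the exponential induces a $K$-equivariant group isomorphism
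\begin{equation}\label{exp}
p^m\gL_i/p^d\gL_i\cong N_{i,m}/N_{i,d}.
\end{equation}
If $\sigma_0$ is an irreducible smooth $\Qpbar$-representation of $K$, let $d_i(\sigma_0)$ be the least $d\ge0$ such that $N_{i,d}$ acts trivially.

Take $E$ large enough to split $G$, and fix a Borel subgroup of $G_E$ containing a split maximal torus, with opposite $B^-$. We realize the irreducible representation of highest weight $\lambda$ as
$$V_\lambda=\{\,f\in E[G]\mid f(bg)=\lambda(b)f(g)\text{ for all }b\in B^-\,\},$$
with $G$ acting by right translation. Then $V_\lambda V_{\lambda'}\subset V_{\lambda+\lambda'}$. Let $w_i(\lambda)$ be the maximum of $\langle\lambda,\alpha^\vee\rangle$ over the simple roots $\alpha$ of $\gs_i\otimes E$.

\begin{definition}
A \emph{$K$-type} is a representation of $K$ of the form $\sigma=\sigma_0\otimes V_\lambda$, with $\sigma_0$ smooth and irreducible. Its \emph{size} is
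$$|\sigma|=\min_{i\in\CI}\,\max\{d_i(\sigma_0),w_i(\lambda)\}.$$
We write $\zeta_\sigma$ for the character by which $\Delta$ acts on $\sigma$. A \emph{reduction} of $\sigma$ is a representation $\sigma^\circ\otimes\Fpbar$, where $\sigma^\circ$ is a $K$-stable lattice in a model of $\sigma$ over a finite extension of $E$.
\end{definition}

For a profinite set $\Omega$ let $C(\Omega)$ be the space of locally constant functions $\Omega\to\Fpbar$. A subscript $\chi$ on a space of functions on $K$ indicates the subspace where $f(zg)=\chi(z)f(g)$ for $z\in\Delta$. If $W$ is a finite-dimensional smooth $\Fpbar$-representation of $K$, let $\CM(W)\subset C(K)$ be the span of its matrix coefficients $g\mapsto\ell(gw)$, for $w\in W$ and $\ell\in W^*$.

\begin{proposition}\label{full}
Let $H\subset K_1$ be an open normal subgroup of $K$. There is a constant $c$ such that every $K$-type $\sigma$ with $|\sigma|\ge c$ has a reduction $W$ for which $\CM(W)$ contains $C(K/H)_{\ol\zeta_\sigma}$.
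\end{proposition}

The proof rests on five lemmas. The first three produce many functions on $K$ from an action of $K$ on a $p$-adic manifold, and the last two find these functions among matrix coefficients. The idea of the first lemma, that widely separated Frobenius powers behave as independent variables, comes from Chai's proof of rigidity for $p$-divisible formal groups \cite{chai}. For a tuple of variables $T=(T_1,\ldots,T_d)$ we put $T^q=(T_1^q,\ldots,T_d^q)$.

\begin{lemma}\label{scales}
Let $P\in\Fpbar[[X_0,\ldots,X_m]]$, where each $X_j$ is a $d$-tuple of variables. Suppose that $P(T,T^q,\ldots,T^{q^m})$ has no terms of degree less than $q^{m+1}$ for infinitely many powers $q$ of $p$. Then $P=0$.
\end{lemma}

\begin{proof}
Suppose that $P\ne0$. To a monomial $X_0^{e_0}\cdots X_m^{e_m}$ attach the tuple of total degrees $(|e_m|,\ldots,|e_0|)$. Let $(b_m,\ldots,b_0)$ be the lexicographically least tuple attached to a term of $P$, and let $P_0$ be the sum of the terms with this tuple. Take $q$ as in the statement and larger than all the $b_j$, and put $b=\sum_j b_jq^j<q^{m+1}$.

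By uniqueness of expansions in base $q$, the substitution sends the monomials of $P_0$ to distinct monomials of degree $b$. For any other term of $P$ there is a $j$ such that $|e_j|>b_j$ and $|e_i|=b_i$ for $i>j$. Its image has degree greater than $b$, since $\sum_{i<j}b_iq^i<q^j$. So the substituted series has a non-zero term of degree $b$, a contradiction.
\end{proof}

By a \emph{measure} on $\Omega$ we mean in this section a linear form on $C(\Omega)$. A measure $\mu$ on $\Z_p^d$ is determined by its Mahler transform
$$\int(1+T)^x\,d\mu(x)\in\Fpbar[[T]],\qquad\text{where }(1+T)^x=\prod_{i=1}^d(1+T_i)^{x_i}.$$

\begin{lemma}\label{jets}
Let $\mu$ be a measure on $\Omega$, and let $a_j:\Omega\to\Z_p^d$ be continuous maps indexed by $j\in\Z_{\ge0}^s$. For $t\in(p\Z_p)^s$ put $\phi_t=\sum_j t^ja_j$. If $(\phi_t)_*\mu=0$ for all $t$, then $a_*\mu=0$, where $a=(a_j)_j:\Omega\to\prod_j\Z_p^d$.
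\end{lemma}

\begin{proof}
Suppose first that $s=1$. Let $P\in\Fpbar[[X_0,\ldots,X_m]]$ be the Mahler transform of $(a_0,\ldots,a_m)_*\mu$, and let $q>1$ be a power of $p$. As we are in characteristic $p$,
$$(1+T)^{\phi_q(\omega)}\equiv\prod_{j=0}^m(1+T^{q^j})^{a_j(\omega)}$$
modulo terms of degree at least $q^{m+1}$. The integral of the left side against $\mu$ is zero, and that of the right side is $P(T,T^q,\ldots,T^{q^m})$. Hence $P=0$ by Lemma~\ref{scales}. This holds for every $m$, so $a_*\mu=0$.

For $s>1$ write $t=(t_1,t')$ and $\phi_t=\sum_i t_1^i\,b_{i,t'}$. By the case just treated, the image of $\mu$ under $(b_{0,t'},\ldots,b_{m,t'}):\Omega\to\Z_p^{d(m+1)}$ vanishes for all $m$ and $t'$. This map is a power series in $t'$ of the kind considered in the lemma. By induction on $s$, the image of $\mu$ under $(a_j)_{j_1\le m}$ vanishes for all $m$, as required.
\end{proof}

\begin{lemma}\label{span}
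Let $K$ act analytically on a compact $\Q_p$-analytic manifold $Y$, and let $y\in Y$. Suppose that $\Delta_I$ acts trivially on $Y$, and that $\Delta_I$ contains every element of $K$ which fixes $Hy$ pointwise for some open subgroup $H$. Then $C(K/\Delta_I)$ is spanned by the functions
$$g\mapsto h(g^{-1}uy),\qquad h\in C(Y),\ u\in K_1.$$
\end{lemma}

\begin{proof}
Since $Y$ is a finite disjoint union of balls, there is an injective locally analytic map $\iota:Y\to\Z_p^d$ for some $d$. Let $t\mapsto u(t)$ be a chart identifying $\Z_p^s$ with an open subset of $K_1$, with $u(0)=1$. The map $(g,t)\mapsto\iota(g^{-1}u(t)y)$ is given by a convergent power series near each point of the compact set $K\times\{0\}$. After replacing $u(t)$ by $u(p^bt)$ for large $b$, we therefore have
$$\iota(g^{-1}u(t)y)=\sum_j t^ja_j(g)$$
for all $g$ and $t$, with continuous maps $a_j:K\to\Z_p^d$. Put $a=(a_j)_j$. Then $a(g)=a(g')$ if and only if $g'g^{-1}$ fixes $uy$ for all $u$ near $1$, that is, if and only if $g'g^{-1}\in\Delta_I$. So $a$ induces a closed embedding of $K/\Delta_I$ in $\prod_j\Z_p^d$.

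If a measure $\mu$ on $K/\Delta_I$ kills the functions in the statement, then $a_*\mu=0$ by Lemma~\ref{jets}, and hence $\mu=0$.
\end{proof}

Let $\Phi\subset C(K)$ be a finite-dimensional subspace containing $1$. We say that $W$ \emph{carries} $\Phi$ if for each $g\in K$ there is an $s\in C(K/K_1)$ with $s(g)\neq0$ and $s\Phi\subset\CM(W)$. Every non-zero $W$ carries the constants, since $W^{K_1}$ is a non-zero subrepresentation. If $W$ carries $\Phi$ and $W'$ carries $\Phi'$, then $W\otimes W'$ carries the span of products $\Phi\Phi'$.

\begin{lemma}\label{smooth}
Let $\Phi\subset C(K/\Delta_I)$ be a finite-dimensional subspace containing $1$. If $d_i(\sigma_0)$ is sufficiently large for all $i\in I$, then $\sigma_0$ has a reduction which carries $\Phi$.
\end{lemma}

\begin{proof}
We may assume that $I$ is non-empty. Let $Y=\prod_{i\in I}(\gL_i^*\setminus p\gL_i^*)$, with the coadjoint action. If $y=(y_i)\in Y$ and $H\subset K$ is an open subgroup, then the span of $Hy_i$ is a non-zero $\gs_i$-submodule of $\gs_i^*$, and so is all of $\gs_i^*$. Thus Lemma~\ref{span} applies at each $y\in Y$, and there is a $j\ge1$ for which
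\begin{equation}\label{cover}
\Phi\subset\text{the span of the }g\mapsto h(g^{-1}uy),\text{ with }u\in K_1\text{ and $h$ defined modulo }p^j.
\end{equation}
This condition depends only on $y$ modulo $p^j$, and persists when $j$ is increased. Since $Y$ is compact, we can choose one $j$ for which it holds for all $y$.

Suppose that $d_i=d_i(\sigma_0)\ge2j$ for $i\in I$, and put $m_i=\lceil d_i/2\rceil$. By (\ref{exp}) the normal subgroup $\prod_{i\in I}N_{i,m_i}$ acts on $\sigma_0$ as a sum of characters, which we identify with elements of $\prod_{i\in I}\gL_i^*/p^{d_i-m_i}\gL_i^*$. They form a single $K$-orbit $\Omega$ because $\sigma_0$ is irreducible. As $N_{i,d_i-1}$ acts non-trivially for each $i$, the orbit $\Omega$ lies in the image of $Y$. Intersecting a $K$-stable lattice with the eigenspaces and taking the direct sum, we get a reduction
$$W=\bigoplus_{y\in\Omega}W_y,\qquad gW_y=W_{gy}.$$
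Let $\pr_y$ be the projection onto $W_y$. A function $h$ on $\Omega$ acts on $W$ by $m_h=\sum_yh(y)\pr_y$.

Fix a non-zero $w\in W^{K_1}$. Given $g_0\in K$, choose $y\in\Omega$ and $\ell\in W^*$ such that $s(g)=\ell(\pr_y(gw))$ is non-zero at $g_0$. Then $s\in C(K/K_1)$. Since $gw$ is fixed by every $u\in K_1$, we have
$$\ell\big(u^{-1}\pr_{uy}(g\,m_hw)\big)=h(g^{-1}uy)\,\ell\big(\pr_y(u^{-1}gw)\big)=h(g^{-1}uy)\,s(g).$$
The left side is a matrix coefficient of $W$. As $d_i-m_i\ge j$, it follows from (\ref{cover}) that $s\Phi\subset\CM(W)$.
\end{proof}

For algebraic representations we raise the weight by multiplying by polynomials with invariant reduction, as is done for $\GL_2$ over a finite field in \cite[\S3]{as} and \cite[\S2]{dr}. We shall use Kaplansky's theorem \cite{ka} here and later: if $\Omega$ is compact, an $E$-algebra of continuous functions $\Omega\to E$ which contains the constants and separates points is dense for the supremum norm.

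\begin{lemma}\label{algebraic}
Let $\Phi\subset C(K/\Delta_I)$ be a finite-dimensional subspace containing $1$. If $w_i(\lambda)$ is sufficiently large for all $i\in I$, then $V_\lambda$ has a reduction which carries $\Phi$.
\end{lemma}

\begin{proof}
Again assume that $I$ is non-empty. Open subgroups of $K$ are Zariski dense in $G_E$, so $V_\lambda^\circ=\{f\in V_\lambda\mid f(K)\subset\CO\}$ is a lattice. Its reduction $W_\lambda$ is a subspace of $C(K)$ stable under right translation, and $W_\lambda W_{\lambda'}\subset W_{\lambda+\lambda'}$. The space $\CM(W_\lambda)$ contains all left translates of elements of $W_\lambda$.

For each simple root $\alpha$ choose a weight $\nu_\alpha$ which pairs positively with $\alpha^\vee$ and trivially with the other simple coroots. Choose a simple root $\alpha_i$ of $\gs_i\otimes E$ for each $i\in I$, and put $\nu=\sum_{i\in I}\nu_{\alpha_i}$. There are finitely many choices of the $\alpha_i$. It is therefore enough to find, for each of them, an $m$ such that $W_\lambda$ carries $\Phi$ whenever $\lambda-m\nu$ is dominant.

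Let $Y$ be the space of lines in $V_\nu^*$, and let $y$ be the line spanned by evaluation at $1$. We check the hypotheses of Lemma~\ref{span}. The Lie algebra $\bigoplus_{i\in I}\gs_i$ acts absolutely irreducibly on $V_\nu$, so $\Delta_I$ acts by scalars. Conversely, suppose that $g$ fixes $Hy$ pointwise. Then it fixes the $G_E$-orbit of $y$ pointwise. This orbit is irreducible, so it lies in one eigenspace of $g$, and it spans $V_\nu^*$. Hence $g$ acts on $V_\nu$ as a scalar. It follows that $\Ad(g)$ is trivial on the simple factor of $\gs_i\otimes E$ having $\alpha_i$ as a root, since that factor acts faithfully on $V_\nu$. The Galois conjugates of this factor span $\gs_i\otimes\Qpbar$, and $\Ad(g)$ is defined over $\Q_p$. So $g\in\Delta_I$.

By Lemma~\ref{span} there are characteristic functions $h_1,\ldots,h_e$ of compact open subsets of $Y$ such that $\Phi$ lies in the span of the functions $g\mapsto h_b(g^{-1}uy)$, with $u\in K_1$. We claim that for a suitable $m$,
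\begin{equation}\label{contains}
W_{m\nu}\text{ contains the functions }g\mapsto h_b(g^{-1}y)\text{ for }b=1,\ldots,e.
\end{equation}
Let $f=(f_0,\ldots,f_r)$ be a basis of $V_\nu^\circ$. It identifies $Y$ with $\PP^r(E)$, and $g^{-1}y$ with the point having coordinates $f(g)$. The vector $f(g)\in\CO^{r+1}$ is primitive for all $g\in K$, because the elements of the non-zero translation-stable space $W_\nu$ have no common zero. Let $Q$ be the norm form of the unramified extension of $E$ of degree $r+1$, written in an integral basis. It takes unit values on primitive vectors. The quotients $P/Q^j$, with $P$ homogeneous of degree $j(r+1)$, form an algebra of continuous functions which separates the points of $\PP^r(E)$. By Kaplansky's theorem there are $P_b$ with $|P_b/Q^j-h_b|<1$ everywhere, where $h_b$ is viewed as taking the values $0,1\in E$. We can take $j$ independent of $b$ and divisible by $|\F^\times|$. Then $Q(f(g))^j$ reduces to $1$. So $P_b(f)$ lies in $V_{m\nu}^\circ$ for $m=j(r+1)$, and reduces to $g\mapsto h_b(g^{-1}y)$. This proves (\ref{contains}).

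Now let $\lambda=m\nu+\lambda'$ with $\lambda'$ dominant. The space $W_{\lambda'}^{K_1}\subset C(K/K_1)$ is non-zero and stable under right translation, so its elements have no common zero. If $s$ is one of them, then $g\mapsto h_b(g^{-1}y)s(g)$ lies in $W_\lambda$ by (\ref{contains}). Replacing $g$ by $u^{-1}g$ for $u\in K_1$, we find that $g\mapsto h_b(g^{-1}uy)s(g)$ lies in $\CM(W_\lambda)$. Hence $s\Phi\subset\CM(W_\lambda)$.
\end{proof}

We can now prove Proposition~\ref{full}. The group $K/\Delta$ embeds in $\prod_{i\in\CI}K/\Delta_{\{i\}}$, so there are finite-dimensional subspaces $\Phi_i\subset C(K/\Delta_{\{i\}})$ containing $1$ such that $C(K/\Delta H)\subset\prod_{i\in\CI}\Phi_i$. Choose $c$ large enough for Lemmas~\ref{smooth} and~\ref{algebraic} to apply to $\prod_{i\in I}\Phi_i$ for every $I\subset\CI$.

Let $\sigma=\sigma_0\otimes V_\lambda$ have size at least $c$, and let $I$ be the set of $i$ with $d_i(\sigma_0)\ge c$. Then a reduction of $\sigma_0$ carries $\prod_{i\in I}\Phi_i$, and a reduction of $V_\lambda$ carries $\prod_{i\notin I}\Phi_i$. Their tensor product $W$ is a reduction of $\sigma$ which carries $C(K/\Delta H)$.

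It remains to show that $\CM(W)$ contains each $\varphi\in C(K/H)_{\ol\zeta_\sigma}$ supported on a single coset $g\Delta H$. Choose $s\in C(K/K_1)$ with $s(g)\ne0$ and $s\,C(K/\Delta H)\subset\CM(W)$. Since $s\in\CM(W)$, it transforms under $\Delta$ by $\ol\zeta_\sigma$. So $\varphi$ is a scalar multiple of the product of $s$ with the characteristic function of $g\Delta H$, and the proposition follows.\qed

\section{Passage to characteristic zero}\label{sec:zero}

In \S\ref{sub:ann} we turn Proposition~\ref{full} into a statement about completed group algebras. We recall the properties of the patched module in \S\ref{sub:patched}, and deduce Theorem~\ref{main} and Corollary~\ref{cor} in \S\ref{sub:main} and \S\ref{sub:cor}.

\subsection{Notation}
We write $E'\subset\Qpbar$ for a finite extension of $E$ over which the objects under discussion are defined, $\CO'$ for its ring of integers and $\F'$ for its residue field. Spaces of continuous functions are denoted by $C(\Omega,E')$, $C(\Omega,\CO')$ and so on.

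Let $A$ be a complete Noetherian local $\CO$-algebra with residue field $\F$. A \emph{point} of $A$ is a local $\CO$-algebra homomorphism $y:A\to\CO'$ for some $E'$. For $x\in A[[K]]$ we write $x_y$ for its image in $\CO'[[K]]$, which we also regard as a linear form on $C(K,E')$. Thus $x_y$ annihilates a $K$-type if and only if it kills its matrix coefficients.

Write $\Delta=\Delta_0\times\Delta_1$, with $\Delta_0$ finite of order prime to $p$ and $\Delta_1$ pro-$p$. A continuous section of $K\to K/\Delta$ gives a continuous map $z:K\to\Delta$ such that $z(\delta g)=\delta z(g)$ for $\delta\in\Delta$. For a continuous character $\zeta:\Delta\to\CO'^\times$ we then have an isomorphism
\begin{equation}\label{section}
C(K/\Delta,\CO')\cong C(K,\CO')_\zeta,\qquad\varphi\mapsto\varphi\cdot(\zeta\circ z),
\end{equation}
and likewise over $\F'$.

\subsection{Annihilators of large $K$-types}\label{sub:ann}
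Let $G$ and $K$ be as in Section~\ref{sec:modp}.

\begin{proposition}\label{uniform}
Let $x\in A[[K]]$. There is a constant $c$ with the following property. If $y$ is a point of $A$, and $x_y$ annihilates a $K$-type $\sigma$ with $|\sigma|\ge c$, then $x_y$ kills $C(K,E')_{\zeta_\sigma}$.
\end{proposition}

\begin{proof}
For the characteristic function $\varphi$ of a compact open subset of $K/\Delta$, put
$$L(\varphi)=z_*(\varphi x)\in A[[\Delta]].$$
The ring $A[[\Delta]]$ is Noetherian, so the ideal generated by all the $L(\varphi)$ is generated by finitely many of them, say $L(\varphi_1),\ldots,L(\varphi_r)$. Choose an open normal subgroup $H\subset K_1$ of $K$ such that the $\varphi_i$, and the composite of $z$ with $\Delta\to\Delta/\Delta_1$, factor through $K/H$. Let $c$ be the constant which Proposition~\ref{full} attaches to $H$.

Let $y$ and $\sigma$ be as in the statement, put $\zeta=\zeta_\sigma$, and let $W$ be the reduction given by Proposition~\ref{full}. The pair $(y,\zeta)$ defines a homomorphism $A[[\Delta]]\to\CO'$ which sends $L(\varphi)$ to $x_y(\varphi\cdot(\zeta\circ z))$. Characteristic functions span a dense submodule of $C(K/\Delta,\CO')$. So by (\ref{section}) the ideal $x_y(C(K,\CO')_\zeta)$ of $\CO'$ is generated by $b=x_y(\varphi_i\cdot(\zeta\circ z))$ for some $i$.

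Suppose that $b\neq0$. Then $b^{-1}x_y$ is $\CO'$-valued on $C(K,\CO')_\zeta$, and by reduction and extension of scalars it gives a linear form on $C(K)_{\ol\zeta}$. This form kills $\CM(W)$, which is spanned by reductions of $\CO'$-valued matrix coefficients of $\sigma$. On the other hand it takes the value $1$ on $\varphi_i\cdot(\ol\zeta\circ z)$. Since $\ol\zeta$ is trivial on $\Delta_1$, that function lies in $C(K/H)_{\ol\zeta}\subset\CM(W)$. This contradiction shows that $b=0$.
\end{proof}

\subsection{The patched module}\label{sub:patched}
For the rest of this section we assume that $p\nmid2n$, and take $G=\Res_{F/\Q_p}\GL_n$ and $K=\GL_n(\CO_F)$. Then $\Delta=\CO_F^\times$, and $\CI$ has one element because $\mathfrak{sl}_n(F)$ is simple over $\Q_p$. We are free to enlarge $E$. The Artin map $\Art$ sends uniformizers to geometric Frobenius elements.

By \cite[Theorem~3.7]{ceggps}, each inertial type $\tau$ has an associated irreducible smooth representation $\sigma(\tau)$ of $K$, which is trivial if $\tau$ is trivial. It has the property that the Langlands parameter of any irreducible smooth representation of $\GL_n(F)$ containing $\sigma(\tau)$ restricts to $\tau$ on $I_F$. If $\bt=(k,\tau)$ is a type, with weights $k_{\kappa,1}>\cdots>k_{\kappa,n}$ at the embedding $\kappa$, put
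$$\sigma(\bt)=\sigma(\tau)\otimes V_\xi^*,\qquad \xi_{\kappa,j}=k_{\kappa,j}-(n-j).$$
This is a $K$-type, and its central character is $(\epsilon^{n(n-1)/2}\det\bt)\circ\Art$.

We use the following known result.

\begin{theorem}\label{patched}
There are a power series ring $S$ in finitely many variables over $\CO$, an $S[[K]]$-module $M$, and a continuous $\CO$-algebra homomorphism $R\to\End_{S[[K]]}(M)$ such that:
\begin{enumerate}
\item $M$ is finitely generated and projective over $S[[K]]$;
\item for each type $\bt$, an element of $R\otimes_\CO\CO'$ which vanishes at all lifts of type $\bt$ annihilates $M\otimes_{\CO[[K]]}\sigma(\bt)$;
\item the action of $R$ on $M$ is faithful.
\end{enumerate}
\end{theorem}

Here $M$ is the module $M_\infty$ of \cite{ceggps}, made into a right module using $g\mapsto g^{-1}$. Its construction requires a potentially diagonalizable lift of regular weight, which exists by \cite[Theorem~6.4.4]{eg}. Part (1) is \cite[Proposition~2.10]{ceggps}. Part (2) is \cite[Lemma~4.17]{ceggps}, according to which $R\otimes_\CO\CO'$ acts through the reduced, $p$-torsion free, potentially crystalline lifting ring of type $\bt$. Part (3) is proved in \cite[\S6]{bip}, using \cite{ep}.

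By (1) we can write $M=e\,S[[K]]^r$ for an idempotent matrix $e$. Endomorphisms of $M$ are then matrices $x$ over $S[[K]]$ with $x=exe$. For a $K$-type $\sigma$ we have $M\otimes_{\CO[[K]]}\sigma=e(S\otimes_\CO\sigma)^r$. So $x$ annihilates this module if and only if the entries of $x_y$ annihilate $\sigma$ for all points $y$ of $S$.

\begin{lemma}\label{centre}
The group $\Delta_0$ acts on $M$ through the Teichm\"uller lift $\eta$ of the restriction of $(\ol\epsilon^{\,n(n-1)/2}\det\ol\rho)\circ\Art$.
\end{lemma}

\begin{proof}
Suppose that the summand $M'$ of $M$ on which $\Delta_0$ acts by a character $\eta'$ is non-zero. The idempotent matrix defining $M'$ is then non-zero at some point of $S$. The matrix coefficients of the $V_\lambda$ span $E[G]$, which is dense in $C(K,E)$ by Kaplansky's theorem. Hence $M'\otimes_{\CO[[K]]}V_\lambda\ne0$ for some $\lambda$, and $\Delta_0$ acts on $V_\lambda$ by $\eta'$. Write $V_\lambda=\sigma(\bt)$. Applying Theorem~\ref{patched}(2) to the element $1$, we see that $\ol\rho$ has a lift of type $\bt$. So $\det\bt$ lifts $\det\ol\rho|_{I_F}$, and the formula for the central character gives $\eta'=\eta$.
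\end{proof}

\begin{lemma}\label{finite}
For any $c$, the types $\bt$ with $|\sigma(\bt)|<c$ lie in finitely many twist classes.
\end{lemma}

\begin{proof}
For such $\bt=(k,\tau)$ the differences $k_{\kappa,j}-k_{\kappa,j+1}$ are bounded, so there are finitely many $k$ up to twisting by crystalline characters. Also $\sigma(\tau)$ is trivial on a fixed open normal subgroup of $\SL_n(\CO_F)$, so only finitely many irreducible representations of $\SL_n(\CO_F)$ occur in the $\sigma(\tau)$.

Suppose that one of them occurs in both $\sigma(\tau)$ and $\sigma(\tau')$. An eigenvector for the action of $K/\SL_n(\CO_F)$ on $\Hom_{\SL_n(\CO_F)}(\sigma(\tau),\sigma(\tau'))$ gives an isomorphism $\sigma(\tau')\cong\sigma(\tau)\otimes(\chi\circ\det)$, where $\chi$ extends to a character of $F^\times$ of finite order. Let $\pi$ be an irreducible quotient of the compact induction of $\sigma(\tau)$ to $\GL_n(F)$. Then $\pi$ contains $\sigma(\tau)$ and $\pi\otimes(\chi\circ\det)$ contains $\sigma(\tau')$. Hence $\tau'$ is the twist of $\tau$ by a finite order character of $G_F$.
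\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sub:main}
Since $U$ is a finite union of principal open subsets, we may assume that it is the locus where some $f\in R$ is non-zero.

We first replace $f$ by a family of functions which are invariant under twisting. Let $D$ be the universal deformation ring of $\det\ol\rho$, and let $\rho^u$ and $\psi^u$ be the universal objects over $R$ and $D$. As $p\nmid n$, a residually trivial character has a unique residually trivial $n$th root. The lift
$$\rho^u\otimes(\psi^u/\det\rho^u)^{1/n}$$
of $\ol\rho$ defines a homomorphism $R\to R\wtimes_\CO D$. Let $\tilde f$ be the image of $f$. For a point $\psi$ of $D$, the specialization $\tilde f_\psi\in R\otimes_\CO\CO'$ satisfies
\begin{equation}\label{twist}
\tilde f_\psi(\rho)=f\big(\rho\otimes(\psi/\det\rho)^{1/n}\big)
\end{equation}
for all lifts $\rho$. The element $\tilde f$ acts on $M\wtimes_\CO D$ by a matrix $x=exe$ with entries in $A[[K]]$, where $A=S\wtimes_\CO D$. Let $c$ be a constant for which Proposition~\ref{uniform} holds for all these entries. By Lemma~\ref{finite} it is enough to prove the theorem for the types $\bt$ with $|\sigma(\bt)|\ge c$.

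Let $\bt$ be such a type, let $\rho_0$ be as in the theorem, and put $\psi=\det\rho_0$. Suppose for a contradiction that $f$ vanishes at every lift of type $\bt$ with determinant $\psi$. Let $\Theta$ be the group of characters of $\CO_F^\times$ of the form $a\mapsto\prod_\kappa\kappa(a)^{m_\kappa}$, with all the integers $m_\kappa$ divisible by $|\Delta_0|$. Each $\theta\in\Theta$ is residually trivial, and corresponds under $\Art$ to the restriction to $I_F$ of a crystalline character. Twisting by this character gives a type $\bt_\theta$ with
$$\sigma(\bt_\theta)=\sigma(\bt)\otimes(\theta\circ\det).$$
This $K$-type has the same size as $\sigma(\bt)$, and has central character $\zeta\theta^n$, where $\zeta=\zeta_{\sigma(\bt)}$.

If $\rho$ is a lift of type $\bt_\theta$, then the restriction of $(\psi/\det\rho)^{1/n}$ to $I_F$ corresponds to $\theta^{-1}$. The lift on the right of (\ref{twist}) therefore has type $\bt$ and determinant $\psi$, and so $\tilde f_\psi(\rho)=0$. By Theorem~\ref{patched}(2), $\tilde f_\psi$ annihilates $M\otimes_{\CO[[K]]}\sigma(\bt_\theta)$. Hence for each point $y$ of $S$ the entries of $x_{(y,\psi)}$ annihilate $\sigma(\bt_\theta)$. By Proposition~\ref{uniform}, they kill $C(K,E')_{\zeta\theta^n}$ for every $\theta\in\Theta$.

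Since $n|\Delta_0|$ is prime to $p$, the characters $\theta^n$ separate the points of $\Delta_1$. By Kaplansky's theorem they span a dense subspace of $C(\Delta_1,E')$. Identifying $K$ with $K/\Delta\times\Delta_0\times\Delta_1$ by means of $z$, we deduce that the sum of the spaces $C(K,E')_{\zeta\theta^n}$ is dense in the space of continuous functions which transform under $\Delta_0$ by $\zeta|_{\Delta_0}$. We have $\zeta|_{\Delta_0}=\eta$, because $\det\bt$ lifts $\det\ol\rho|_{I_F}$. By Lemma~\ref{centre} the entries of $x_{(y,\psi)}$ also kill the functions which transform by any other character of $\Delta_0$. Therefore $x_{(y,\psi)}=0$.

This holds for all points $y$ of the power series ring $S$, so $\tilde f_\psi$ annihilates $M\otimes_\CO\CO'$. By Theorem~\ref{patched}(3) we get $\tilde f_\psi=0$. But $\tilde f_\psi(\rho_0)=f(\rho_0)\ne0$ by (\ref{twist}), which is the desired contradiction.\qed

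\subsection{Proof of Corollary~\ref{cor}}\label{sub:cor}
The group $\CO_F^\times$ has finitely many continuous characters of order dividing $n$, so a twist class contains finitely many types with a given determinant. If $\Sigma$ is infinite, it therefore meets infinitely many twist classes. A non-empty open subset of $\Spec R^\psi[1/p]$ contains a closed point, and is the intersection of $\Spec R^\psi[1/p]$ with an open subset of $\Spec R[1/p]$. By Theorem~\ref{main} it contains a lift with type in $\Sigma$.

Conversely, put $d=[F:\Q_p]$. The lifts of one type lie in a closed subset of dimension at most $n^2+dn(n-1)/2$, by \cite[Theorem~3.3.8]{ki}. This is less than $(n^2-1)(d+1)$, which is the dimension of $\Spec R^\psi[1/p]$ by \cite[Theorems~1.1 and~1.5]{bip}. So a finite set $\Sigma$ does not give a dense set, and (1) is proved.

For (2), we may suppose that the open set is defined by $f\ne0$; let $\rho_1$ be a lift in it. Let $\bt_k$ be the crystalline type with weights $0,1,\ldots,n-2,k$, for $k\ge n-1$ satisfying the stated condition. These types lie in distinct twist classes. Let $\Gamma\cong\Z_p$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q_p$, with generator $\gamma$. For each $k$ there is a unique character $\theta_k$ of $\Gamma$ such that $\det(\rho_1\otimes\theta_k)|_{I_F}=\det\bt_k$, and the $\theta_k$ are distinct. Now $f(\rho_1\otimes\theta)$ is a non-zero power series in $\theta(\gamma)-1$ with coefficients in some $\CO'$, so it has finitely many zeros. Thus $f(\rho_1\otimes\theta_k)\neq0$ for large $k$, and we apply Theorem~\ref{main} with $\rho_0=\rho_1\otimes\theta_k$.\qed

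\begin{remark}
The proof uses compactness and the Noetherian property, and gives no explicit bound for the exceptional twist classes in terms of $U$.
\end{remark}

\section{A variant for Hecke algebras}\label{sec:hecke}

We now allow $p$ to be arbitrary. Let $G$ be a connected reductive group over $\Q$, not a torus, such that $G(\R)$ is compact. Let $K\subset G(\Q_p)$ and $K^p\subset G(\A_f^p)$ be compact open subgroups, and put
$$X=G(\Q)\backslash G(\A_f)/K^p.$$
This is a profinite set with a right action of $K$. Let $\T$ be the completed Hecke algebra. It is the closure, for pointwise convergence, of the $\CO$-algebra of endomorphisms of $C(X,\CO)$ generated by the spherical Hecke operators at the primes outside a suitable finite set containing $p$. For a continuous character $\zeta:\Delta\to\CO^\times$, let $C(X,E)_\zeta$ be the subspace on which $\Delta$ acts by $\zeta$, and let $\T_\zeta$ be the quotient of $\T$ which acts faithfully on it.

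If $\sigma$ is a $K$-type with $\zeta_\sigma=\zeta$, then $S(\sigma)=\Hom_K(\sigma,C(X,E'))$ is a finite-dimensional space of algebraic modular forms in the sense of \cite{gr}, on which $\T_\zeta$ acts semisimply. The kernels of the systems of eigenvalues which occur are called the points of $\Spec\T_\zeta$ \emph{of type $\sigma$}. For particular families of $K$-types, density and congruence theorems for these points are proved in \cite{ep} and \cite{fs}.

\begin{theorem}\label{global}
Let $U$ be a non-empty open subset of $\Spec\T_\zeta$. There is a constant $c$ such that $U$ contains a point of type $\sigma$ for every $K$-type $\sigma$ with $\zeta_\sigma=\zeta$ and $|\sigma|\ge c$. In particular, any set of such $K$-types of unbounded size gives a Zariski dense set of points.
\end{theorem}

\begin{remark}
We do not assume that the level is neat, or that $\T_\zeta$ is Noetherian. When it is Noetherian, the theorem shows that each irreducible component contains a point of every sufficiently large type, and that this point can be chosen to lie on no other component. As an example, let $G$ be the special orthogonal group of a definite quadratic form in at least five variables, and let $\zeta$ be trivial. Then the eigenforms of level $KK^p$ with values in the harmonic polynomials of degree $m$ are dense as $m$ runs over any infinite set of positive even integers.
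\end{remark}

\begin{proof}
We may assume that $U$ is the locus where an element $t\in\T$ with non-zero image in $\T_\zeta$ does not vanish. As $G(\R)$ is compact, $X$ is a finite disjoint union of orbits $\Gamma_i\backslash K$, for $i=1,\ldots,r$, with each $\Gamma_i$ finite. So $C(X,E)$ is a subrepresentation of $C(K,E)^r$, and averaging over the $\Gamma_i$ gives a $K$-equivariant projection $e$ onto it. Put $N=\prod_i|\Gamma_i|$. Then $t'=Nte$ is an endomorphism of $C(K,\CO)^r$ commuting with right translation, so its entries have the form
$$(t'_{ij}f)(g)=\int_K f(hg)\,dx_{ij}(h),\qquad x_{ij}\in\CO[[K]].$$
Let $c$ be a constant for which Proposition~\ref{uniform}, with $A=\CO$, holds for all the $x_{ij}$.

Suppose that $\zeta_\sigma=\zeta$, that $|\sigma|\ge c$, and that $U$ contains no point of type $\sigma$. By semisimplicity $t$ annihilates $S(\sigma)$. So $t'$ kills the image of every $K$-equivariant map $\sigma\to C(K,E')^r$, and hence the $x_{ij}$ kill the matrix coefficients of $\sigma$. By Proposition~\ref{uniform} they kill $C(K,E)_\zeta$. This space is stable under right translation, so $t'$ vanishes on $C(K,E)_\zeta^r$, and $t$ vanishes on $C(X,E)_\zeta$. This contradicts the choice of $t$.
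\end{proof}

\end{document}
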